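\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\pf}{\mathcal{P}(\omega)/\mathit{fin}}
\DeclareMathOperator{\dom}{dom}

\title{The size of infinite partitions in products of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least size $\fa(A)$ of an infinite partition of a Boolean algebra $A$ is studied for products. It is proved that $\fa(A\oplus B)\geq\min\{\fa(A),\fa(B),\fc\}$, and that the same kind of bound holds for uncountable partitions of countable products. Hence the multidimensional almost disjointness numbers of Spinas, $\fa(n)$ for $1\leq n\leq\omega$, are all equal to $\fa$. The continuum cannot be dropped from the bound: for every cardinal $\lambda\geq\fc$ there is a Boolean algebra $A$ with $\fa(A)=\lambda$ and $\fa(A\oplus A)=\fc$. This solves a problem of Monk. All results are theorems of ZFC.
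\end{abstract}

\section{Introduction}

A \textit{partition} of a Boolean algebra $A$ is a maximal family of pairwise disjoint elements of $A^+:=A\setminus\{0\}$.\footnote{Boolean algebras and Stone duality are covered in \cite{handbook}, the cardinals $\fa$, $\mathfrak{b}$ and $\mathfrak{s}$ in \cite{blass}, and the $\Delta$-system lemma in \cite{kunen}. As usual $\fc=2^{\omega}$.} More generally, a partition of a partial order is a maximal family of pairwise incompatible elements. The infinite partitions of $\pf$ correspond to the maximal almost disjoint (mad) families. This text deals with partitions of two kinds of products. One is the \textit{free product} $A\oplus B$, the algebra of clopen subsets of the product of the Stone spaces of $A$ and $B$. The other is the full product $\prod_{n<\omega}A_n^+$, ordered coordinatewise.

\begin{mydef}
\begin{enumerate}
\item For a Boolean algebra $A$, the least size of an infinite partition of $A$ is denoted by $\fa(A)$. If $A$ is finite we put $\fa(A)=\infty$, a value above every cardinal.
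\item For $1\leq n<\omega$, let $A^{\oplus n}$ be the free product of $n$ copies of $A$, and put $\fa(n):=\fa((\pf)^{\oplus n})$. Equivalently, $\fa(n)$ is the least size of an infinite partition of $((\pf)^+)^n$. Thus $\fa(1)=\fa$.
\item $\fa(\omega)$ is the least size of an uncountable partition of $((\pf)^+)^\omega$.\footnote{This order has countably infinite partitions, which is why they are excluded.}
\end{enumerate}
\end{mydef}

The cardinals $\fa(n)$ and $\fa(\omega)$ were introduced in 1996 by Spinas \cite{spinas}, who proved that they are at least $\mathfrak{b}$. A partition of one factor induces a partition of the product, so they are at most $\fa$, and $\fa(n+1)\leq\fa(n)$. Jard\'on Santos \cite{note} added the bound $\min\{\mathfrak{s},\fa\}\leq\fa(n)$ for finite $n$. Whether $\fa(n+1)<\fa(n)$ is consistent for some $n$ has remained open (see \cite{note}). Some neighbouring results point towards consistency. The distributivity numbers of $\pf$ and of its square can differ \cite{shsp}. Also, the quotient by the Nowhere Centered ideal $\NC$ of \cite{nc}, which was devised to have $\pf\oplus\pf$ as a dense subalgebra, consistently has partitions of size $\omega_1<\fa$.

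For arbitrary infinite Boolean algebras, Monk \cite[Problem 8]{monk} asked whether
$$\fa(A\oplus B)=\min\{\fa(A),\fa(B)\}.\eqno(\star)$$
Kurili\'c \cite{kurilic} studied the case $A=B$ in the setting of partial orders, and proved the equality for several classes, among them the atomic algebras and the algebras of size at most $\omega_1$. Lower bounds for $\fa(A\oplus B)$ in terms of centered families, splitting families and gaps in the factors were obtained in \cite{questions} and \cite{note}.

Both problems are solved here in ZFC. In Section \ref{finite} it is proved that
$$\min\{\fa(A),\fa(B),\fc\}\leq\fa(A\oplus B),$$
and consequently that $\fa(n)=\fa$ for all finite $n\geq1$. In Section \ref{countable} the bound is extended to countable products, which gives $\fa(\omega)=\fa$. In Section \ref{counter} the bound is shown to be optimal: for each $\lambda\geq\fc$ an algebra $A$ is built with $\fa(A)=\lambda$ and $\fa(A\oplus A)=\fc$. So $(\star)$ holds whenever its right side is at most $\fc$, and it has a counterexample at every larger value. In Section \ref{higher} the construction is adapted so that the first drop in the sequence $\langle\fa(A^{\oplus n})\mid 1\leq n<\omega\rangle$ occurs at any prescribed place.

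The proofs are written in topological language. A \textit{Boolean space} is a non-empty compact zero-dimensional Hausdorff space. If $K$ is such a space, $\fa(K)$ stands for the invariant of its clopen algebra. So a partition of $K$ is a family of pairwise disjoint non-empty clopen sets with dense union. A \textit{rectangle} of $K\times L$ is a set $C\times D$, where $C\subseteq K$ and $D\subseteq L$ are non-empty and clopen.

\section{Free products and their small partitions}
\label{finite}

We begin with some standard facts.

\begin{obs}
\label{basic}
Let $K$ be a Boolean space.
\begin{enumerate}
\item If $U\subseteq K$ is non-empty and clopen, then $\fa(K)\leq\fa(U)$.
\item If $K$ is the union of finitely many disjoint non-empty clopen sets $U_i$, then $\fa(K)=\min_i\fa(U_i)$.
\item If $\fa(K)>\omega$ and $U_0\supseteq U_1\supseteq\cdots$ are non-empty clopen sets, then $\bigcap_{k<\omega}U_k$ contains a non-empty clopen set.
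\end{enumerate}
\end{obs}

For the first, add $K\setminus U$, if it is not empty, to a partition of $U$. For the second, an infinite partition of $K$ has infinite trace on some $U_i$. If the third failed, the non-empty sets among $K\setminus U_0$ and the differences $U_k\setminus U_{k+1}$ would form a countably infinite partition.

Every clopen subset of $K\times L$ is a finite disjoint union of rectangles. Therefore every infinite partition of $K\times L$ is refined by a partition into rectangles of the same size. Fix an infinite partition $\cQ$ of $K\times L$ into rectangles, and consider its \textit{remainder}
$$R:=(K\times L)\setminus\bigcup\cQ.$$
This set is closed and nowhere dense, and by compactness it is not empty. There are two cases, according to whether or not $R$ is a product somewhere. In the first one, a partition of a factor can be read off along a single line.

\begin{lemma}
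\label{product}
Suppose that there are a rectangle $U\times V$ and non-empty sets $X,Y$ such that $R\cap(U\times V)=X\times Y$. Then $\min\{\fa(K),\fa(L)\}\leq|\cQ|$.
\end{lemma}

\begin{proof}
As $R$ has empty interior, so does one of $X$ and $Y$. By symmetry assume that $X$ does. Fix $y\in Y$ and let
$$\cC:=\{C\cap U\mid C\times D\in\cQ,\ y\in D\}\setminus\{\emptyset\}.$$
Two different members of $\cQ$ whose second sides contain $y$ have disjoint first sides, so $\cC$ is a disjoint family of clopen sets. For $x\in U$ we have $(x,y)\in R$ iff $x\in X$. Hence $\bigcup\cC=U\setminus X$. This is a dense proper subset of $U$, so it is not closed. Thus $\cC$ is an infinite partition of $U$, and $\fa(K)\leq\fa(U)\leq|\cQ|$.
\end{proof}

In the second case we use that a rectangle containing $(x,y)$ and $(x',y')$ must also contain $(x,y')$.\footnote{The same fact underlies the fooling set bound of communication complexity (see \cite{kn}). Lemma \ref{perfect} may be seen as a perfect set version of that bound.}

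\begin{lemma}
\label{perfect}
Suppose that $\fa(K),\fa(L)>\omega$ and that the hypothesis of Lemma \ref{product} fails. Then $|\cQ|\geq\fc$.
\end{lemma}

\begin{proof}
Rectangles $W_s$ meeting $R$ will be defined by recursion on $s\in2^{<\omega}$, starting from $W_\emptyset:=K\times L$. Given $W_s$, the set $R\cap W_s$ is not the product of its projections. So there are $(x,y),(x',y')\in R\cap W_s$ such that $(x,y')\notin R$. Let $C_s\times D_s$ be the member of $\cQ$ containing $(x,y')$. It contains neither $(x,y)$ nor $(x',y')$, so $y\notin D_s$ and $x'\notin C_s$. Define
$$W_{s^\frown0}:=W_s\cap(C_s\times(L\setminus D_s)),\qquad W_{s^\frown1}:=W_s\cap((K\setminus C_s)\times D_s).$$
These rectangles contain $(x,y)$ and $(x',y')$ respectively, so the recursion goes on.

No member of $\cQ$ meets both $W_{s^\frown0}$ and $W_{s^\frown1}$. Indeed, such a member would be different from $C_s\times D_s$, while its first side would meet $C_s$ and its second side would meet $D_s$.

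Take $f\in2^\omega$. By Observation \ref{basic}, applied to each side, $\bigcap_{k<\omega}W_{f\upharpoonright k}$ contains a rectangle. Hence it meets some $Q_f\in\cQ$. By the previous paragraph the map $f\mapsto Q_f$ is injective.
\end{proof}

\begin{theorem}
\label{main}
If $A$ and $B$ are infinite Boolean algebras, then
$$\min\{\fa(A),\fa(B),\fc\}\leq\fa(A\oplus B)\leq\min\{\fa(A),\fa(B)\}.$$
In particular $(\star)$ holds whenever one of the two algebras has an infinite partition of size at most $\fc$.
\end{theorem}

\begin{proof}
Partitions of a factor induce partitions of the product, which gives the right inequality. The left one is trivial if $\fa(A)$ or $\fa(B)$ is $\omega$. Otherwise one of Lemmas \ref{product} and \ref{perfect} applies to any given infinite partition into rectangles.
\end{proof}

Since $\fa\leq\fc$, induction on $n$ now settles the finite dimensional case of Spinas's cardinals.

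\begin{corollary}
\label{an}
$\fa(n)=\fa$ for all $1\leq n<\omega$.
\end{corollary}

Recall from \cite{nc} that $\NC$ consists of the sets $Z\subseteq\omega\times\omega$ for which no infinite set of indices gives a centered family of vertical sections of $Z$. A set $X\times Y$ is $\NC$-positive iff $X$ and $Y$ are infinite, and these sets are dense in the quotient \cite[Section 2]{nc}. So a family of them is a partition modulo $\NC$ exactly when it gives a partition of $((\pf)^+)^2$. It follows that the small partitions found in \cite{nc} can never be made of such sets.

\begin{corollary}
The least size of an infinite partition of $\mathcal{P}(\omega\times\omega)/\NC$ into sets of the form $X\times Y$ is $\fa$.
\end{corollary}

\section{Infinite dimensional products}
\label{countable}

Fix Boolean spaces $K_n$, for $n<\omega$, and give $K:=\prod_{n<\omega}K_n$ the product topology. A \textit{box} is a set $B=\prod_{n<\omega}B_n$, where each $B_n\subseteq K_n$ is non-empty and clopen. The $n$-th side of a box will always be indicated by the subscript $n$. Boxes are compact $G_\delta$ sets, but in general they are not open.

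If $A_n$ is the clopen algebra of $K_n$, the boxes ordered by inclusion form a copy of $\prod_{n<\omega}A_n^+$. The partitions of this order are the families of pairwise disjoint boxes such that every box meets some member. They will be called \textit{box partitions}. Fix an uncountable box partition $\cQ$ of $K$.

Compactness no longer prevents $\cQ$ from covering $K$, so the remainder has to be replaced by something else.

\begin{mydef}
\begin{enumerate}
\item A subset of $K$ is tame if it is covered by countably many members of $\cQ$. Otherwise it is wild.
\item If $B$ is a box, $Q\in\cQ$ meets $B$, and $E\subseteq\omega$, define the box
$$B[Q,E]:=\{x\in B\mid\forall n\in E~x_n\in Q_n\}.$$
\item A box $B$ forks if there are $Q\in\cQ$ meeting $B$ and $E\subseteq\omega$ such that both $B[Q,E]$ and $B[Q,\omega\setminus E]$ are wild.
\end{enumerate}
\end{mydef}

The tame sets are closed under subsets and countable unions. Since $\cQ$ is disjoint, a tame set meets only countably many members of $\cQ$. In particular $K$ is wild.

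\begin{lemma}
\label{fork}
If $\fa(K_n)>\omega$ for all $n<\omega$ and every wild box forks, then $|\cQ|\geq\fc$.
\end{lemma}

\begin{proof}
If $B$ is a wild box and $Q\in\cQ$, then
$$B\setminus Q=\bigcup_{n<\omega}\{x\in B\mid x_n\notin Q_n\}$$
is wild. So $B$ contains a wild box disjoint from $Q$. Starting from $B^\emptyset:=K$, we can therefore choose wild boxes $B^s$, members $Q^s\in\cQ$ and sets $E^s\subseteq\omega$, for $s\in2^{<\omega}$, such that
$$B^{s^\frown0}\subseteq B^s[Q^s,E^s]\setminus Q^s,\qquad B^{s^\frown1}\subseteq B^s[Q^s,\omega\setminus E^s]\setminus Q^s.$$
Suppose that some $Q\in\cQ$ contains points $x\in B^{s^\frown0}$ and $y\in B^{s^\frown1}$. The point which agrees with $x$ on $E^s$ and with $y$ elsewhere lies in $Q\cap Q^s$. Hence $Q=Q^s$, contradicting $x\notin Q^s$.

For each $f\in2^\omega$ the set $\bigcap_{k<\omega}B^{f\upharpoonright k}$ contains a box, by Observation \ref{basic}, and so it meets some member of $\cQ$. We have just seen that different $f$ give different members.
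\end{proof}

\begin{lemma}
\label{nofork}
If some wild box does not fork, then $\fa(K_n)\leq|\cQ|$ for some $n<\omega$.
\end{lemma}

\begin{proof}
Let $B$ be such a box. The non-empty traces of members of $\cQ$ on $B$ form a box partition of $B$, with the same tame subsets, and $\fa(K_n)\leq\fa(B_n)$. So we may assume that $B=K$. Define
$$H:=\{x\in K\mid\text{every neighbourhood of $x$ is wild}\}.$$
The set $H$ is closed and every open set meeting it is wild. Every $\sigma$-compact set disjoint from $H$ is tame, because it is covered by countably many tame open sets. In particular $H\neq\emptyset$. Let $H_n$ be the projection of $H$ to $K_n$.

\begin{claim}
\label{kernel}
$H=\prod_{n<\omega}H_n$.
\end{claim}

\begin{proof}
Take $y\in H$, $n<\omega$ and $p\in H_n$, and let $w$ be the result of changing the $n$-th coordinate of $y$ to $p$. It is enough to prove that $w\in H$. Indeed, by repeating this step finitely many times we then see that the closed set $H$ is dense in $\prod_{n<\omega}H_n$.

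Suppose that $w\notin H$, and write $K=K_n\times K'$ and $y=(y_n,y')$. There is an open neighbourhood $O$ of $y'$ in $K'$ such that $\{p\}\times O$ is tame. Let $\cQ_0$ be the countable family of members of $\cQ$ which meet $\{p\}\times O$. They cover this set, so
$$K_n\times O\subseteq\bigcup_{Q\in\cQ_0}K[Q,\omega\setminus\{n\}].$$
The left side is a neighbourhood of $y$. Hence $K[Q,\omega\setminus\{n\}]$ is wild for some $Q\in\cQ_0$. But $p\in Q_n\cap H_n$, so the open set $K[Q,\{n\}]$ meets $H$ and is wild too. Thus $K$ forks, a contradiction.
\end{proof}

\begin{claim}
\label{missed}
No member of $\cQ$ meets $H$.
\end{claim}

\begin{proof}
For $P\in\cQ$ meeting $H$, put $D(P):=\{n<\omega\mid H_n\nsubseteq P_n\}$. This set is infinite. Otherwise $U:=K[P,D(P)]$ would be a clopen set with $\emptyset\neq U\cap H\subseteq P$. Then $U\setminus P$ would be $\sigma$-compact and disjoint from $H$, so $U$ would be tame, although it is open and meets $H$.

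Now suppose that $Q\in\cQ$ and $z\in Q\cap H$. For each finite $F\subseteq\omega$ the set $K[Q,F]$ is a neighbourhood of $z$, and so is wild. As $K$ does not fork, $K[Q,\omega\setminus F]$ is tame. Therefore the family
$$\cQ_1:=\{P\in\cQ\mid\exists F\in[\omega]^{<\omega}~P\cap H\cap K[Q,\omega\setminus F]\neq\emptyset\}$$
is countable. Choose $E\subseteq\omega$ such that $D(P)\cap E$ and $D(P)\setminus E$ are infinite for all $P\in\cQ_1$. One of $K[Q,E]$ and $K[Q,\omega\setminus E]$ is tame. Replacing $E$ by its complement if necessary, assume that $K[Q,E]$ is.

By Claim \ref{kernel}, the compact set $Y:=H\cap K[Q,E]$ equals $\prod_{n<\omega}Y_n$, where $Y_n=H_n\cap Q_n$ for $n\in E$ and $Y_n=H_n$ for $n\notin E$. It contains $z$, and it is covered by countably many members of $\cQ$, which are closed. By the Baire category theorem, some $P\in\cQ$ contains a non-empty relatively open subset of $Y$. So there are a point $x\in P\cap Y$ and a finite $F\subseteq\omega$ such that $Y_n\subseteq P_n$ for all $n\notin F$.

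The point which agrees with $x$ on $F$ and with $z$ elsewhere belongs to $P\cap H\cap K[Q,\omega\setminus F]$. Hence $P\in\cQ_1$. On the other hand $H_n=Y_n\subseteq P_n$ for all $n\notin E\cup F$. So $D(P)\setminus E$ is finite, contrary to the choice of $E$.
\end{proof}

Every point outside $H$ has a tame neighbourhood, and so lies in $\bigcup\cQ$. Together with Claim \ref{missed} this gives $\bigcup\cQ=K\setminus H$. As $\cQ$ is a box partition, $H$ contains no box. By Claim \ref{kernel}, some $H_n$ has empty interior. Fix such an $n$ and a point $y\in H$. Then
$$\{Q_n\mid Q\in\cQ,\ \forall m\neq n~y_m\in Q_m\}$$
is a disjoint family of clopen sets, and its union is $K_n\setminus H_n$. This is a dense proper subset of $K_n$, so the family is an infinite partition of $K_n$.
\end{proof}

\begin{theorem}
\label{boxes}
Let $A_n$, for $n<\omega$, be non-trivial Boolean algebras. Every uncountable partition of $\prod_{n<\omega}A_n^+$ has size at least
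$$\min(\{\fc\}\cup\{\fa(A_n)\mid n<\omega\}).$$
\end{theorem}

\begin{proof}
This is trivial if some $\fa(A_n)$ is $\omega$. Otherwise one of Lemmas \ref{fork} and \ref{nofork} applies.
\end{proof}

A mad family placed in the first coordinate gives $\fa(\omega)\leq\fa$, and the theorem gives the reverse inequality.

\begin{corollary}
$\fa(\omega)=\fa$.
\end{corollary}

Finite algebras are allowed in Theorem \ref{boxes}. Taking $K_n=2$ for all $n$, we see that if $2^\omega$ is the disjoint union of uncountably many subcubes, then there are $\fc$ of them. For arbitrary closed sets in place of subcubes this is consistently false (see \cite{miller}).

Lemmas \ref{product} and \ref{nofork} produce a mad family which may be smaller than the given partition. So the following is not decided by them.

\begin{question}
Let $2\leq n\leq\omega$. Is the size of every uncountable partition of $((\pf)^+)^n$ also the size of some mad family?
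\end{question}

\section{A counterexample at the continuum}
\label{counter}

The counterexample to $(\star)$ is built in two steps. A colouring of pairs provides two spaces and a partition of their product. Each space is then replaced by a much larger one, mapping onto it, which has no small infinite partitions. For the partition of the product to survive, the images of the new clopen sets must be under control. The second step is presented first, for any finite number of factors, since it will be needed again in Section \ref{higher}.

\begin{mydef}
\begin{enumerate}
\item A family $\cF$ of non-empty closed subsets of a Boolean space $K$ is admissible if $K\in\cF$ and $\cF$ is closed under intersections of decreasing $\omega$-sequences.
\item A finite non-empty sequence $\langle\cF_l\mid l<m\rangle$ of admissible families is evasive if the following holds. Whenever $X_l\in\cF_l$, for $l<m$, and $\cC$ is a disjoint family of relatively clopen subsets of $\prod_{l<m}X_l$ which does not cover this product, there are $X_l'\in\cF_l$ with $X_l'\subseteq X_l$ such that $\prod_{l<m}X_l'$ is disjoint from $\bigcup\cC$.
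\end{enumerate}
When $m=1$ the family $\cF_0$ itself is called evasive.
\end{mydef}

\begin{proposition}
\label{tree}
Let $\lambda$ be an uncountable cardinal. To each admissible family $\cF$ on a Boolean space $K$ one can assign a Boolean space $S(\cF)$ and a continuous surjection $\pi:S(\cF)\rightarrow K$, in such a way that for every evasive sequence $\langle\cF_l\mid l<m\rangle$
\begin{enumerate}
\item $\fa(\prod_{l<m}S(\cF_l))\geq\lambda$, and
\item for each $l<m$, the image under $\pi$ of any non-empty clopen subset of $S(\cF_l)$ contains a member of $\cF_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the tree of all sequences $t=\langle(X_\xi,\gamma_\xi)\mid\xi<\delta\rangle$ of elements of $\cF\times\lambda$ such that $\delta\leq\omega_1$ and $X_\eta\subseteq X_\xi$ whenever $\xi<\eta<\delta$. Put $X(t):=\bigcap_{\xi<\delta}X_\xi$, with $X(\emptyset):=K$. If $t$ has countable length, then $X(t)\in\cF$.

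Let $T'$ be the set of members of $T$ of successor length. The map $t\mapsto\{s\in T'\mid s\subseteq t\}$ identifies $T$ with the set of downward closed chains of $T'$, which is closed in $2^{T'}$. So $T$ is a Boolean space. A subbase is formed by the cones $[s]:=\{t\in T\mid s\subseteq t\}$, for $s\in T'$, and their complements. Define
$$S(\cF):=\{(t,x)\in T\times K\mid x\in X(t)\},\qquad\pi(t,x):=x.$$
If $x\notin X(t)$, then $x\notin X(s)$ for some $s\in T'$ with $s\subseteq t$, and $[s]\times(K\setminus X(s))$ is a neighbourhood of $(t,x)$ disjoint from $S(\cF)$. Hence $S(\cF)$ is a Boolean space. The map $\pi$ is onto because $X(\emptyset)=K$. Let $S^\circ(\cF)$ be the set of those $(t,x)\in S(\cF)$ for which $t$ has countable length.

\begin{claim}
\label{treeclaim}
\begin{enumerate}
\item[(a)] $S^\circ(\cF)$ is dense in $S(\cF)$, and each of its countable subsets is contained in a compact subset of $S^\circ(\cF)$.
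\item[(b)] Let $t\in T$ have countable length, let $O$ be a neighbourhood of $t$, and let $X\in\cF$ be a subset of $X(t)$. Then $[t^\frown(X,\gamma)]\subseteq O$ for all but finitely many $\gamma<\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
If $(t,x)\in S(\cF)$ and $t$ has length $\omega_1$, then $(t,x)$ is the limit of the points $(t\upharpoonright\xi,x)$, for $\xi<\omega_1$. For each $\delta<\omega_1$ the sequences of length at most $\delta$ form a closed subset of $T$, since its complement is a union of cones. This gives (a).

For (b) we may assume that $O$ is subbasic. If $O=[s]$, then $s\subseteq t$ and every $\gamma$ works. If $O=T\setminus[s]$, then $s\nsubseteq t$. In this case $[t^\frown(X,\gamma)]$ meets $[s]$ only if $t^\frown(X,\gamma)\subseteq s$, which holds for at most one $\gamma$.
\end{proof}

Now let $\langle\cF_l\mid l<m\rangle$ be evasive, with underlying spaces $K_l$ and trees $T_l$. Regard $S:=\prod_{l<m}S(\cF_l)$ as a closed subspace of $\prod_{l<m}T_l\times\prod_{l<m}K_l$, and put $S^\circ:=\prod_{l<m}S^\circ(\cF_l)$. Let $\cC$ be a partition of $S$ with $|\cC|<\lambda$. We must prove that it is finite.

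First we show that $\cC$ covers $S^\circ$. If not, there is $\overline{t}=\langle t_l\mid l<m\rangle$, with every $t_l$ of countable length, such that the sections
$$C(\overline{t}):=\{\overline{x}\mid(\overline{t},\overline{x})\in C\},\qquad C\in\cC,$$
do not cover $\prod_{l<m}X(t_l)$. These sections are disjoint and relatively clopen. By evasiveness there are $X_l'\in\cF_l$, with $X_l'\subseteq X(t_l)$, whose product misses all of them. For $\gamma<\lambda$ consider the non-empty clopen set
$$W_\gamma:=\{(\overline{u},\overline{x})\in S\mid\forall l<m~~t_l{}^\frown(X_l',\gamma)\subseteq u_l\}.$$
If $(\overline{u},\overline{x})\in W_\gamma$, then $\overline{x}\in\prod_{l<m}X_l'$. Take $C\in\cC$. The compact set $\{\overline{t}\}\times\prod_{l<m}X_l'$ misses the closed set $C$, so there are neighbourhoods $O_l$ of $t_l$ such that $\prod_{l<m}O_l\times\prod_{l<m}X_l'$ misses $C$. By Claim \ref{treeclaim}(b), the set $C$ meets only finitely many $W_\gamma$. As $\lambda$ is uncountable and $|\cC|<\lambda$, some $W_\gamma$ meets no member of $\cC$. This is impossible for a partition.

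Suppose that $\cC$ has distinct members $C_k$, for $k<\omega$. By Claim \ref{treeclaim}(a) we can pick points $p_k\in C_k\cap S^\circ$, and they have a cluster point in $S^\circ$. The member of $\cC$ containing that point meets infinitely many $C_k$, a contradiction. This proves 1.

For 2, let $C\subseteq S(\cF_l)$ be non-empty and clopen. By Claim \ref{treeclaim}(a) there is $t$ of countable length such that $U:=\{x\mid(t,x)\in C\}$ is not empty. This set is relatively clopen in $X(t)\in\cF_l$. Apply evasiveness with $X_l=X(t)$, with the whole space in the other coordinates, and with the family whose only member is the set of points whose $l$-th coordinate lies in $X(t)\setminus U$. We get a member of $\cF_l$ inside $U\subseteq\pi[C]$.
\end{proof}

We turn to the first step. Fix $1\leq n<\omega$, an infinite set $\Gamma$ and a colouring $\chi:[\Gamma]^2\rightarrow n+1$. Identify $\mathcal{P}(\Gamma)$ with the space $2^\Gamma$. For $i\leq n$ and $v\in\Gamma$ define
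$$K_i:=\{x\subseteq\Gamma\mid\text{no pair from $x$ has colour $i$}\},\qquad Q_v:=\prod_{i\leq n}\{x\in K_i\mid v\in x\}.$$
Each $K_i$ is a Boolean space, and the $Q_v$ are non-empty clopen subsets of $\prod_{i\leq n}K_i$. They are pairwise disjoint: if $\chi(\{v,w\})=i$, then the $i$-th sides of $Q_v$ and $Q_w$ do not meet.\footnote{For $n=1$ these are the rectangles of the clique versus independent set problem of Yannakakis \cite{yannakakis}. Obtaining a large antichain in a product from a colouring in this way is the device used by Galvin \cite{galvin} for chain conditions.}

\begin{mydef}
\begin{enumerate}
\item A type is a function $p$ from a countable subset of $\Gamma$ to $n+1$. Its set of realizations is
$$\Gamma(p):=\{v\in\Gamma\setminus\dom(p)\mid\forall w\in\dom(p)~\chi(\{v,w\})=p(w)\}.$$
\item A $\sigma$-ideal $\cJ$ on $\Gamma$ is suitable if $\Gamma(p)\notin\cJ$ for every type $p$.
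\item Given such $\cJ$, a non-empty closed set $X\subseteq K_i$ is large if
\begin{itemize}
\item[(L1)] there is a countable set $r$, the root of $X$, which is contained in every member of $X$, and such that $r\subseteq x'\subseteq x\in X$ implies $x'\in X$;
\item[(L2)] for each countable $x\in X$, the set $\{v\in\Gamma\mid x\cup\{v\}\in K_i\setminus X\}$ belongs to $\cJ$.
\end{itemize}
\end{enumerate}
\end{mydef}

The root of a large set is its least member. The space $K_i$ is large, with empty root. The intersection of a decreasing $\omega$-sequence of large sets is non-empty by compactness. It satisfies (L1) with the union of the roots, and it satisfies (L2) because $\cJ$ is a $\sigma$-ideal. So the large subsets of $K_i$ form an admissible family.

\begin{lemma}
\label{survive}
Let $\cJ$ be suitable. For each $i\leq n$ let $\cF_i$ be an admissible family of large subsets of $K_i$ which is a term of some evasive sequence. Then $\prod_{i\leq n}S(\cF_i)$ has a partition of size $|\Gamma|$.
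\end{lemma}

\begin{proof}
The preimages of the sets $Q_v$ under the product of the maps $\pi$ are non-empty, clopen and pairwise disjoint. By part 2 of Proposition \ref{tree}, their union is dense provided that every product $\prod_{i\leq n}X_i$ of large sets meets some $Q_v$.

Let $r_i$ be the root of $X_i$. If there is $v\in\bigcap_{i\leq n}r_i$, then $\langle r_i\mid i\leq n\rangle\in Q_v$ and we are done. Otherwise there is a type $p$ with domain $\bigcup_{i\leq n}r_i$ such that $w\notin r_{p(w)}$ for all $w\in\dom(p)$. Then $r_i\cup\{v\}\in K_i$ for all $v\in\Gamma(p)$ and $i\leq n$. As $\Gamma(p)\notin\cJ$, condition (L2) gives $v\in\Gamma(p)$ such that $r_i\cup\{v\}\in X_i$ for all $i\leq n$. So $\prod_{i\leq n}X_i$ meets $Q_v$.
\end{proof}

It remains to find evasive families. For disjoint finite sets $s,u\subseteq\Gamma$ let
$$Z(s,u):=\{x\subseteq\Gamma\mid s\subseteq x,\ x\cap u=\emptyset\}.$$
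Suppose that $X_l$, for $l<m$, are large sets with roots $r_l$. A relatively clopen subset of $\prod_{l<m}X_l$ is a finite disjoint union of traces of products of sets $Z(s,u)$. So in checking evasiveness we may assume that the disjoint family consists of non-empty sets
$$C_j=\prod_{l<m}\bigl(X_l\cap Z(s_j^l,u_j^l)\bigr),\qquad j\in J.\eqno(\dagger)$$
By (L1), the point $\langle r_l\cup s_j^l\mid l<m\rangle$ belongs to $C_j$. The next lemma shows that part of such a family can be avoided by enlarging the roots.

\begin{lemma}
\label{roots}
Let $\{C_j\mid j\in J\}$ be a disjoint family as in $(\dagger)$, and let $\overline{z}$ be a point of $\prod_{l<m}X_l$ outside its union. Put $J_0:=\{j\in J\mid\forall l<m~s_j^l\subseteq z_l\}$. There are countable sets $r_l'$, with $r_l\subseteq r_l'\subseteq z_l$, such that no point $\overline{x}$ with $r_l'\subseteq x_l$ for all $l<m$ belongs to $\bigcup_{j\in J_0}C_j$.
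\end{lemma}

\begin{proof}
Take distinct $j,k\in J_0$. By (L1), the point $\langle r_l\cup s_j^l\cup s_k^l\mid l<m\rangle$ lies in $\prod_{l<m}X_l$. It is not in $C_j\cap C_k$, so for some $l$ either $s_j^l$ meets $u_k^l$ or $s_k^l$ meets $u_j^l$. Hence the open sets $\prod_{l<m}Z(s_j^l,u_j^l)$, for $j\in J_0$, are pairwise disjoint in the ccc space $(2^\Gamma)^m$. So $J_0$ is countable. Put
$$r_l':=r_l\cup\bigcup_{j\in J_0}(z_l\cap u_j^l).$$
If $j\in J_0$, then $z_l$ meets $u_j^l$ for some $l$, because $\overline{z}\notin C_j$. For this $l$ the set $r_l'$ meets $u_j^l$, as required.
\end{proof}

For the rest of the section let $n=1$, and take $\chi$ such that $|\Gamma|=\fc$ and $\Gamma(p)\neq\emptyset$ for every type $p$. To get such a colouring, start with any colouring on a set of size $\fc$ and extend it in $\omega_1$ steps, taking unions at limits. At each step add one new point realizing each of the $\fc$ types over the current set, and give colour $0$ to the remaining new pairs.

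Call $N\subseteq\Gamma$ \textit{rare} if every type $p$ extends to a type $q$ such that $\Gamma(q)\cap N=\emptyset$. Extending a type shrinks its set of realizations, and the union of an increasing $\omega$-sequence of types is a type. So the rare sets form a $\sigma$-ideal $\cJ$. It is suitable because every type is realized.

\begin{lemma}
\label{evasive}
For this colouring and this ideal, and for each $i<2$, the family $\cF_i$ of all large subsets of $K_i$ is evasive.
\end{lemma}

\begin{proof}
Let $X\subseteq K_i$ be large, with root $r$. Let $C_j=X\cap Z(s_j,u_j)$, for $j\in J$, be non-empty and pairwise disjoint, and take $z\in X\setminus\bigcup_{j\in J}C_j$.

\begin{claim}
\label{link}
For each finite $s\subseteq\Gamma$, the set $N_s:=\{v\in\Gamma\setminus s\mid\exists j\in J~s_j=s\cup\{v\}\}$ is rare.
\end{claim}

\begin{proof}
For $v\in N_s$ choose $j(v)$ with $s_{j(v)}=s\cup\{v\}$, and put $x_v:=r\cup s\cup\{v\}$. The map $v\mapsto j(v)$ is injective, and $x_v\in C_{j(v)}$.

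Let $p$ be a type. If $N_s\setminus\dom(p)$ is finite, any extension of $p$ whose domain contains $N_s$ will do. Otherwise pick distinct $w_k\in N_s\setminus\dom(p)$, for $k<\omega$. By (L2) the set
$$M:=\bigcup_{k<\omega}\{v\in\Gamma\mid x_{w_k}\cup\{v\}\in K_i\setminus X\}$$
is rare. Extending $p$ three times, we get a type $q$ such that
\begin{itemize}
\item $q(w_k)=1-i$ for all $k<\omega$,
\item $u_{j(w_k)}\subseteq\dom(q)$ for all $k<\omega$, and
\item $\Gamma(q)\cap M=\emptyset$.
\end{itemize}
Suppose that $v\in\Gamma(q)\cap N_s$. As $u_{j(v)}$ is finite, there is $k$ such that $w:=w_k\notin u_{j(v)}$. Since $v\notin\dom(q)$, we have $v\neq w$ and $v\notin u_{j(w)}$. Let $y:=x_v\cup x_w=x_w\cup\{v\}$. Every pair from $y$ is contained in $x_v$ or in $x_w$, except possibly $\{v,w\}$, whose colour is $1-i$. So $y\in K_i$, and then $y\in X$ because $v\notin M$. Moreover $y$ contains $s_{j(v)}\cup s_{j(w)}$ and misses $u_{j(v)}\cup u_{j(w)}$. Hence $y\in C_{j(v)}\cap C_{j(w)}$, a contradiction.
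\end{proof}

Let $J_0$ and $r'$ be given by Lemma \ref{roots} with $m=1$, and define
$$X':=\{x\in X\mid r'\subseteq x,\ \forall j\in J\setminus J_0~s_j\nsubseteq x\}.$$
This set is closed, contains $z$, misses every $C_j$, and satisfies (L1) with root $r'$. To check (L2), take a countable $x\in X'$ and suppose that $x\cup\{v\}\in K_i\setminus X'$. The points $v$ for which $x\cup\{v\}\in K_i\setminus X$ form a rare set, so assume that $x\cup\{v\}\in X$. Then there is $j\in J\setminus J_0$ with $s_j\subseteq x\cup\{v\}$, while $s_j\nsubseteq x$. So $v\in N_s$ for some finite $s\subseteq x$. There are only countably many such $s$, and Claim \ref{link} shows that $X'$ is large.
\end{proof}

\begin{theorem}
\label{monk}
For every cardinal $\lambda\geq\fc$ there is a Boolean algebra $A$ such that $\fa(A)=\lambda$ and $\fa(A\oplus A)=\fc$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{tree} to $\lambda$ and to the families of Lemma \ref{evasive}. The spaces $S_0:=S(\cF_0)$ and $S_1:=S(\cF_1)$ satisfy $\fa(S_0),\fa(S_1)\geq\lambda$, while $\fa(S_0\times S_1)\leq\fc$ by Lemma \ref{survive}. Let $S_2$ be the one-point compactification of a discrete set of size $\lambda$. An infinite partition of $S_2$ consists of finite sets and covers the isolated points, so $\fa(S_2)=\lambda$.

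Let $A$ be the clopen algebra of the disjoint union $S$ of $S_0$, $S_1$ and $S_2$. By Observation \ref{basic} we have $\fa(A)=\lambda$. As $S_0\times S_1$ is clopen in $S\times S$, we also have $\fa(A\oplus A)\leq\fc$. Theorem \ref{main} gives equality.
\end{proof}

Theorems \ref{main} and \ref{monk} together determine the cardinals at which $(\star)$ is valid.

\begin{corollary}
For an infinite cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\fa(A\oplus B)=\lambda$ for all infinite Boolean algebras $A$ and $B$ such that $\min\{\fa(A),\fa(B)\}=\lambda$;
\item $\lambda\leq\fc$.
\end{enumerate}
Moreover, the Continuum Hypothesis holds iff there is a Boolean algebra $A$ such that $\fa(A\oplus A)=\omega_1<\fa(A)$.
\end{corollary}

\section{Higher dimensional counterexamples}
\label{higher}

By Corollary \ref{an}, the sequence $\langle\fa(A^{\oplus n})\mid1\leq n<\omega\rangle$ is constant when $A=\pf$. For other algebras it can stay constant for any finite number of steps and then drop. To prove this, the colouring of Section \ref{counter} is replaced by one derived from the following theorem of Shelah \cite{shelah}. The statement is also a special case of the main theorem of \cite{rinot}.

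\begin{theorem}[Shelah]
\label{colouring}
Let $\kappa$ be the successor of a regular uncountable cardinal. There is $d:[\kappa]^2\rightarrow\kappa$ with the following property. For every $e<\kappa$, every family of $\kappa$ many pairwise disjoint non-empty finite subsets of $\kappa$ has distinct members $a,b$ such that $d(\{v,w\})=e$ for all $v\in a$ and $w\in b$.
\end{theorem}

Fix $1\leq n<\omega$, let $\Gamma=\kappa:=\fc^{++}$, and take $d$ as in the theorem. By Hausdorff's formula, $\kappa^\omega=\kappa$ and $\mu^\omega<\kappa$ for all $\mu<\kappa$. So there is a list $\langle p_v\mid v<\kappa\rangle$ of types in which each type appears $\kappa$ times. Replacing $p_v$ by the empty type where necessary, we may assume that $\dom(p_v)\subseteq v$. For $w<v<\kappa$ define
$$\chi(\{w,v\}):=\begin{cases}p_v(w)&\text{if }w\in\dom(p_v),\\ \min\{d(\{w,v\}),n\}&\text{otherwise.}\end{cases}$$
Each type has $\kappa$ realizations, so $\cJ:=[\kappa]^{<\kappa}$ is suitable.

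\begin{obs}
\label{strong}
The colouring $\chi$ has the property stated for $d$ in Theorem \ref{colouring}, for every colour $e\leq n$.
\end{obs}

Indeed, given pairwise disjoint non-empty finite sets $a_\xi$, for $\xi<\kappa$, put $D_\xi:=a_\xi\cup\bigcup_{v\in a_\xi}\dom(p_v)$. Pass to $\kappa$ many indices for which these countable sets form a $\Delta$-system, and discard the countably many $\xi$ for which $a_\xi$ meets its kernel. For any two remaining indices $\xi\neq\eta$ we have $a_\eta\cap D_\xi=\emptyset$. So $\chi$ agrees with $\min\{d,n\}$ on the pairs joining $a_\xi$ to $a_\eta$, and Theorem \ref{colouring} applies.

For $i\leq n$, let $\cF_i$ now be the family of all non-empty sets of the form
$$K_i(r,N):=\{x\in K_i\mid r\subseteq x,\ x\cap N=\emptyset\},$$
where $r,N\subseteq\kappa$, the set $r$ is countable, and $|N|<\kappa$. This family is admissible, since $\bigcap_{k<\omega}K_i(r_k,N_k)=K_i(\bigcup_{k<\omega}r_k,\bigcup_{k<\omega}N_k)$. Its members are large: the root is $r$, and the sets in (L2) are contained in $N$.

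\begin{lemma}
\label{evasive2}
For all $i_0,\dots,i_{n-1}\leq n$, not necessarily distinct, the sequence $\langle\cF_{i_l}\mid l<n\rangle$ is evasive.
\end{lemma}

\begin{proof}
Let $X_l=K_{i_l}(r_l,N_l)\in\cF_{i_l}$, for $l<n$. Let $\{C_j\mid j\in J\}$ be a disjoint family as in $(\dagger)$, and take $\overline{z}\in\prod_{l<n}X_l$ outside its union.

\begin{claim}
$|J|<\kappa$.
\end{claim}

\begin{proof}
Suppose not, and put $b_j:=\bigcup_{l<n}(s_j^l\cup u_j^l)$. Only finitely many $j$ share a given $b_j$. So we can pass to $\kappa$ many indices for which the sets $b_j$ form a $\Delta$-system with kernel $b$, the sets $a_j:=b_j\setminus b$ are non-empty, and $s_j^l\cap b$ does not depend on $j$, for each $l<n$. Choose a colour $e\leq n$ different from all the $i_l$. By Observation \ref{strong}, there are $j\neq k$ such that all pairs joining $a_j$ to $a_k$ have colour $e$.

Put $y_l:=r_l\cup s_j^l\cup s_k^l$. A pair from $y_l$ either lies in one of the sets $r_l\cup s_j^l$ and $r_l\cup s_k^l$, which belong to $X_l$, or it joins $a_j$ to $a_k$. Hence $y_l\in K_{i_l}$. As $y_l$ misses $N_l$, we get $y_l\in X_l$. Also $s_k^l\cap u_j^l\subseteq s_k^l\cap b\subseteq s_j^l$, and $s_j^l$ misses $u_j^l$, so $s_k^l\cap u_j^l=\emptyset$. Symmetrically $s_j^l\cap u_k^l=\emptyset$. Therefore $\langle y_l\mid l<n\rangle\in C_j\cap C_k$, a contradiction.
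\end{proof}

Take $J_0$ and $r_l'$ from Lemma \ref{roots}, and define
$$N_l':=N_l\cup\bigcup_{j\in J}(s_j^l\setminus z_l),\qquad X_l':=K_{i_l}(r_l',N_l').$$
By the claim $|N_l'|<\kappa$, and $z_l\in X_l'\subseteq X_l$. So $X_l'\in\cF_{i_l}$. The product $\prod_{l<n}X_l'$ misses $C_j$ for $j\in J_0$, by the choice of the sets $r_l'$. It misses $C_j$ for $j\notin J_0$, because in that case $s_j^l$ meets $N_l'$ for some $l$.
\end{proof}

\begin{theorem}
\label{drop}
For every $1\leq n<\omega$ and every cardinal $\lambda>\fc^{++}$ there is a Boolean algebra $A$ such that
$$\fc\leq\fa(A^{\oplus(n+1)})\leq\fc^{++}<\lambda=\fa(A^{\oplus n})=\cdots=\fa(A).$$
\end{theorem}

\begin{proof}
Use Proposition \ref{tree} with $\lambda$ to form the spaces $S_i:=S(\cF_i)$, for $i\leq n$. Let $S'$ be their disjoint union. The space $(S')^n$ is a finite disjoint union of products $\prod_{l<n}S_{i_l}$. So $\fa((S')^n)\geq\lambda$, by Lemma \ref{evasive2}, Proposition \ref{tree} and Observation \ref{basic}. It follows that $\fa((S')^k)\geq\lambda$ for all $k\leq n$, where $(S')^0$ is a point.

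To make the value exactly $\lambda$, let $L$ be the one-point compactification of a discrete set of size $\lambda$, with $\ast$ as the added point. We check that $\fa(Y)\geq\lambda$ implies $\fa(Y\times L)\geq\lambda$, for every Boolean space $Y$. Let $\cC$ be a partition of $Y\times L$ with $|\cC|<\lambda$. The section of a clopen set over an isolated point of $L$ equals its section over $\ast$, with finitely many exceptions. So there is an isolated point over which every member of $\cC$ has the same section as over $\ast$. The non-empty sections over any isolated point form a partition of $Y$, so they are finite in number and cover $Y$. Hence finitely many members of $\cC$ cover $Y\times\{\ast\}$, and they cover $Y\times(L\setminus F)$ for some finite set $F$ of isolated points. Only finitely many members meet $Y\times F$, so $\cC$ is finite.

Let $A$ be the clopen algebra of the disjoint union $S$ of $S'$ and $L$. Then $S^n$ is a finite disjoint union of copies of the spaces $(S')^k\times L^{n-k}$, for $k\leq n$. Therefore
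$$\lambda\leq\fa(A^{\oplus n})\leq\cdots\leq\fa(A)\leq\fa(L)=\lambda.$$
The space $\prod_{i\leq n}S_i$ is clopen in $S^{n+1}$, so Lemma \ref{survive} gives $\fa(A^{\oplus(n+1)})\leq\fc^{++}$. The lower bound $\fc$ comes from Theorem \ref{main}.
\end{proof}

For $n=1$, Theorem \ref{monk} attains the least value allowed by Theorem \ref{main}. For larger $n$ a gap remains.

\begin{question}
Given $2\leq n<\omega$, does ZFC prove that there is a Boolean algebra $A$ such that $\fa(A^{\oplus(n+1)})=\fc<\fa(A^{\oplus n})$?
\end{question}

\end{document}
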